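\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Cyc}{\mathcal{C}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\St}{\mathbb{S}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The Reiner--Roichman question]{The Reiner--Roichman diameter question \\ for galleries and reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 20F55, 52C35; Secondary: 05A05, 05C12}

\keywords{Reduced words, braid moves, galleries, hyperplane arrangements}

\begin{abstract}
  Matsumoto and Tits showed that the reduced words for an element of a Coxeter group are connected by braid moves. Reiner and Roichman asked whether the analogous graph of galleries in a real hyperplane arrangement has diameter equal to the number of flats of codimension two. In this paper, we show that this holds up to an absolute constant for every arrangement, that it fails by a constant factor already in dimension four, and that it holds asymptotically in type $D$. The same recursion connects any two reduced words of length $\ell$ for an element of any Coxeter group by at most $2\ell(\ell-1)$ braid moves.
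\end{abstract}

\maketitle

Reduced words in a Coxeter group $W$ are governed by a theorem of Matsumoto \cite{Mat64} and Tits \cite{Tit69} from the 1960s. For simple generators $s,t$ whose product has finite order $m$, a \newword{braid move} is the replacement
\begin{equation}
  \underbrace{s\,t\,s\cdots}_{m} \ \longrightarrow \ \underbrace{t\,s\,t\cdots}_{m}
\end{equation}
inside a word; this includes the commutations, where $m=2$. A \newword{deletion} removes a factor $ss$. The theorem states that any word for $w\in W$ can be turned into any reduced word for $w$ by these two operations. In particular, the graph $G(w)$ of reduced words for $w$, with braid moves as edges, is connected. To say how many moves are needed, it helps to view words as paths.

Let $K$ be an open convex subset of a finite dimensional real vector space, and let $\A$ be a set of hyperplanes that meet $K$ and are locally finite in $K$. The \newword{chambers} are the components of the complement of the hyperplanes in $K$. By a \newword{flat} we always mean an intersection of two distinct hyperplanes that meets $K$. If a point of $K$ lies on a flat $X$ and on no hyperplanes other than the $m$ containing $X$, then the $2m$ chambers around that point form a cycle.

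\begin{definition}
  A \newword{gallery} of length $\ell$ is a sequence of chambers $\gamma=(c_0,\ldots,c_\ell)$ in which consecutive chambers are separated by exactly one hyperplane. It is \newword{minimal} if it crosses no hyperplane twice. A \newword{flip at $X$} replaces a subgallery running halfway around such a cycle by the other half. A \newword{deletion} replaces $(c,c',c)$ by $(c)$.
  \label{def:gallery}
\end{definition}

For a finitely generated Coxeter group, take $K$ to be the interior of the Tits cone and $\A$ the set of reflecting hyperplanes. Galleries starting at the fundamental chamber are then words, minimal galleries are reduced words, and flips are braid moves; see \cite[\S2.6]{AB08}.

\begin{definition}[\cite{RR13}]
  For a gallery $\gamma$, let $L(\gamma)$ be the set of flats $X$ such that $\gamma$ crosses every hyperplane containing $X$. For $\gamma$ a reduced word for $w$, this set depends only on $w$ and is denoted by $L(w)$.
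  \label{def:flats}
\end{definition}

For example, Fig.~\ref{fig:words} shows $G(w)$ for $w=s_1s_2s_3s_1$ in the symmetric group $\mathcal{S}_4$, where $ij$ stands for the hyperplane $x_i=x_j$. Here $L(w)$ consists of the two flats $14\cap 23$ and $12\cap13\cap23$, one for each edge.

\begin{figure}[ht]
  \begin{displaymath}
    \begin{array}{ccccc}
      s_1s_2s_3s_1 & \longleftrightarrow & s_1s_2s_1s_3 & \longleftrightarrow & s_2s_1s_2s_3 \\
      \scriptstyle (12,\,13,\,14,\,23) & & \scriptstyle (12,\,13,\,23,\,14) & & \scriptstyle (23,\,13,\,12,\,14)
    \end{array}
  \end{displaymath}
  \caption{\label{fig:words}Three reduced words and the hyperplanes they cross.}
\end{figure}

Call $\A$ \newword{central} if it is a finite set of linear hyperplanes and $K$ is the whole space. In this case let $L(\A)$ be the set of all flats, and let $G(\A,c)$ be the graph of minimal galleries from a chamber $c$ to $-c$, with flips as edges. For a finite reflection group this is $G(w_0)$, where $w_0$ is the longest element.

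A gallery in $G(\A,c)$ crosses the hyperplanes containing a flat $X$ in one of two opposite orders, its \newword{orientation} at $X$. A flip at $X$ changes this orientation and no other. The map sending $\gamma=(c_0,\ldots,c_\ell)$ to $-\gamma=(-c_\ell,\ldots,-c_0)$ is an automorphism of $G(\A,c)$ that changes every orientation. Therefore, as observed in \cite{RR13},
\begin{equation}
  \diam G(\A,c) \geq |L(\A)| .
  \label{e:lower}
\end{equation}

Autord and Dehornoy \cite{AD10} showed that the diameter of $G(w_0)$ for $\mathcal{S}_n$ has order $n^4$. Reiner and Roichman \cite{RR13} proved equality in \eqref{e:lower} for supersolvable arrangements with a suitable base chamber, which covers types $A$ and $B$, and noted that equality in dimension three follows from work of Cordovil \cite{Cor82}. Their Main Question asks whether equality always holds. They left it open even in type $D$, and we know of no earlier upper bound of the order of $|L(\A)|$ for general arrangements. We answer the question as follows.

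\begin{theorem}
  There are absolute constants $C$ and $\varepsilon>0$ with these properties.
  \begin{itemize}
  \item[(i)] For every central arrangement $\A$, in any dimension, and every chamber $c$,
    \[ |L(\A)| \leq \diam G(\A,c) \leq C\,|L(\A)| . \]
  \item[(ii)] For every large $n$, there are a central arrangement $\A$ of $n$ hyperplanes in $\mathbb{R}^4$ and a chamber $c$ such that
    \[ \diam G(\A,c) \geq (1+\varepsilon)\,|L(\A)| . \]
  \item[(iii)] In type $D_n$, where $|L(w_0)| = 12\binom{n}{4}+4\binom{n}{3}+\binom{n}{2}$,
    \[ |L(w_0)| \leq \diam G(w_0) \leq |L(w_0)| + \tfrac{3}{2}n^2 . \]
  \end{itemize}
  \label{thm:main}
\end{theorem}

The arrangements in (ii) grow out of an example of Wu \cite{Wu18} on strong maps of oriented matroids. Strict inequality in \eqref{e:lower} can already be deduced from his work, as we explain before Lemma~\ref{lem:stuck}.

For other elements $w$ in types $A$ and $B$, Reiner and Roichman conjectured upper and lower bounds for $\diam G(w)$ in terms of $|L(w)|$, and Gaetz and Gao \cite{GG22} proved the lower bound in type $A$. For a fixed finitely generated Coxeter group, the finite Garside families of Dehornoy, Dyer and Hohlweg \cite{DDH15} yield a bound that is quadratic in the length of $w$, with a constant that depends on the group. Our proof of (i) removes this dependence.

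\begin{theorem}
  In any Coxeter group, a word of length $\ell$ for $w$ can be turned into any given reduced word for $w$ by deletions and at most $2\ell(\ell-1)$ braid moves. Moreover, if $w$ has length $\ell\geq1$, then
  \begin{equation}
    \diam G(w) \leq 2\min\left\{ \ell(\ell-1), \ |L(w)|\,\lceil\log_2\ell\rceil \right\} .
  \end{equation}
  \label{thm:coxeter}
\end{theorem}

A product of $\ell$ commuting generators has diameter $\binom{\ell}{2}$, so the first bound is within a factor of four of the best possible.

Our argument resembles a recursion in Assaf's proof of Kohnert's rule \cite{Ass22}. There, an arbitrary reduced word for a permutation is compared with a canonical one, the super-Yamanouchi word of \cite{Ass19}, by identifying letters with the inversions they create and recursing on the last letter. The recursion closes because the canonical word for $w$ becomes the canonical word for $ws$ followed by $s$ when one letter is slid to the end, passing each other letter at most once. We use canonical galleries with a similar property in any arrangement, and we ask that it hold for a cut at any position. Cutting in the middle, rather than at the last letter, is what gives the right order of growth.

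Call a finite family of points of $K$ \newword{generic} if no point lies on a hyperplane, no segment joining two of the points meets a flat, and no triangle spanned by three of the points meets an intersection of hyperplanes of codimension three or more. These conditions exclude only countably many proper algebraic subsets, so we can always choose a generic family with each point in a prescribed chamber.

\begin{definition}
  For $p,q$ in a generic family, the \newword{straight gallery} $\St(p,q)$ is the sequence of chambers met by the segment from $p$ to $q$.
  \label{def:straight}
\end{definition}

A segment crosses a hyperplane at most once, so straight galleries are minimal.

\begin{lemma}
  Let $p,q,r$ belong to a generic family, and let $\Delta$ be their convex hull. The concatenation $\St(p,q)\,\St(q,r)$ can be turned into $\St(p,r)$ by deletions together with one flip at each flat that meets $\Delta$.
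  \label{lem:triangle}
\end{lemma}

\begin{proof}
  Since $\Delta$ is a compact subset of $K$, it meets finitely many hyperplanes. A flat containing two points of $\Delta$ would contain the line through them and so would meet a side of $\Delta$. Thus a flat that meets $\Delta$ does so in a single point, which lies on no side.

  Let a point $y$ move along the segment from $q$ to $r$, and follow the gallery traced by the broken path from $p$ to $y$ to $r$; see Fig.~\ref{fig:triangle}. It starts as $\St(p,q)\,\St(q,r)$ and ends as $\St(p,r)$. As $p$ and $r$ lie on no hyperplane, neither leg is ever contained in one, and the second leg never meets a flat. Hence the gallery can change only when $y$ crosses a hyperplane or the first leg passes through a flat. There are finitely many such events. Each affects the gallery only near one point of the path, so simultaneous events may be performed one after another.

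  \textsc{Case ($y$ crosses a hyperplane $H$)}: Here $H$ separates $q$ from $r$, and no other hyperplane contains the crossing point. If $p$ is on the same side as $q$, then the crossing of $H$ passes from the second leg to the first, and the gallery is unchanged. If $p$ is on the same side as $r$, then just before the event the path crosses $H$ immediately before and immediately after $y$, and just after the event it does not cross $H$. This is a deletion.

  \textsc{Case (the first leg passes through a flat $X$)}: The point $x$ of $X\cap\Delta$ lies on no side, so $\Delta$ is a nondegenerate triangle and $x$ lies on the first leg for exactly one position of $y$. By genericity, the only hyperplanes through $x$ are those containing $X$. They cut the plane of $\Delta$ in distinct lines through $x$, none containing $p$. Just before and just after the event, the leg crosses all of these lines consecutively, passing on opposite sides of $x$. This is a flip at $X$.
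\end{proof}

\begin{figure}[ht]
  \begin{center}
    \begin{tikzpicture}[scale=0.85]
      \draw[thick] (0,0) -- (4,3) -- (8,0) -- cycle;
      \draw (2.0,2.2) -- (4.5,-0.3);
      \draw (3.5,3.0) -- (3.5,-0.3);
      \draw (5,2.8) -- (5,-0.3);
      \draw (0.5,-0.2) -- (7,1.75);
      \draw[dashed] (0,0) -- (5.5,1.875);
      \fill (3.5,0.7) circle (2pt);
      \fill (5,1.15) circle (2pt);
      \node[left] at (0,0) {$p$};
      \node[above] at (4.1,3) {$q$};
      \node[right] at (8,0) {$r$};
      \node[above right] at (5.4,1.8) {$y$};
      \node[above] at (1.9,2.15) {$\scriptstyle 12$};
      \node[above] at (3.4,2.95) {$\scriptstyle 13$};
      \node[above] at (5,2.75) {$\scriptstyle 14$};
      \node[right] at (7,1.8) {$\scriptstyle 23$};
    \end{tikzpicture}
    \caption{\label{fig:triangle}A schematic sweep passing through the words of Fig.~\ref{fig:words}.}
  \end{center}
\end{figure}

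We apply Lemma~\ref{lem:triangle} by repeated bisection, a familiar device from isoperimetric inequalities. Let $\Tree_\ell$ be the binary tree of intervals with root $[0,\ell]$ in which each $[i,j]$ with $j-i\geq2$ has children $[i,h]$ and $[h,j]$, where $h=\lfloor (i+j)/2\rfloor$. Intervals at depth $d$ have disjoint interiors and length at most $\lceil \ell/2^d\rceil$. In particular, intervals of length at least two occur at no more than $\lceil\log_2\ell\rceil$ depths. Write $\gamma[i,j]$ for the subgallery $(c_i,\ldots,c_j)$, and set
\begin{equation}
  F(\gamma) = \sum_{[i,j]\in\Tree_\ell} |L(\gamma[i,j])| .
  \label{e:F}
\end{equation}
Intervals of length one contribute nothing to this sum.

\begin{lemma}
  Let $\gamma=(c_0,\ldots,c_\ell)$ be a gallery with $\ell\geq1$, and let $p_i\in c_i$ be generic. Then $\gamma$ can be turned into $\St(p_0,p_\ell)$ by deletions and at most $F(\gamma)$ flips, and no deletions occur if $\gamma$ is minimal. Consequently, minimal galleries $\gamma,\gamma'$ with the same ends are connected by at most $F(\gamma)+F(\gamma')$ flips.
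  \label{lem:recursion}
\end{lemma}

\begin{proof}
  Working up from the leaves of $\Tree_\ell$, we turn each $\gamma[i,j]$ into $\St(p_i,p_j)$. If $j=i+1$, then only one hyperplane separates $p_i$ from $p_j$, and the two galleries already agree. Otherwise the children of $[i,j]$ have become $\St(p_i,p_h)$ and $\St(p_h,p_j)$, and we apply Lemma~\ref{lem:triangle}. A hyperplane meeting the triangle on $p_i,p_h,p_j$ must separate $p_i$ from $p_h$ or $p_h$ from $p_j$, so it is crossed by $\gamma[i,j]$. Thus every flat meeting the triangle lies in $L(\gamma[i,j])$, and summing over the tree gives $F(\gamma)$.

  Flips preserve the length and ends of a gallery, while deletions shorten it, so no deletion can occur for a minimal gallery. For the last claim, choose one generic family for both $\gamma$ and $\gamma'$ with the same first and last points, and run the flips for $\gamma'$ backwards.
\end{proof}

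\begin{proof}[Proof of Theorem~\ref{thm:coxeter}]
  The two words involve finitely many generators, so we may work in the parabolic subgroup these generate and regard the words as galleries $\gamma,\gamma'$ in its Tits cone, with $\gamma'$ minimal. A flat is determined by any two hyperplanes containing it, so $|L(\gamma[i,j])|\leq\binom{j-i}{2}$. With $a=\lfloor\ell/2\rfloor$ and $b=\lceil\ell/2\rceil$, we have
  \[ \binom{\ell}{2} + a(a-1)+b(b-1) \leq \binom{\ell}{2}+\frac{(\ell-1)^2}{2} \leq \ell(\ell-1) , \]
  and so $F(\gamma)\leq\ell(\ell-1)$ by induction on $\ell$. The same bound holds for $\gamma'$, which is no longer than $\gamma$. By Lemma~\ref{lem:recursion}, both can be turned into the same straight gallery; if $\gamma'$ has length zero, then it already is that gallery. The moves for $\gamma'$ are flips and can be reversed, which proves the first claim.

  If $\gamma$ is also minimal, then subgalleries at the same depth cross disjoint sets of hyperplanes. Each flat of $L(w)$ is then counted at most once per depth in \eqref{e:F}, and so $F(\gamma)\leq|L(w)|\,\lceil\log_2\ell\rceil$.
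\end{proof}

In a central arrangement any two hyperplanes meet, and this lets us remove the logarithm. We use the following theorem of Beck, conjectured by Erd\H{o}s.

\begin{theorem}[\cite{Bec83}]
  There is an absolute constant $\beta>0$ such that if the largest collinear subset of a set of $n\geq 2$ points in $\mathbb{R}^2$ has size $n-k$, then at least $\beta kn$ lines contain two or more of the points.
  \label{thm:beck}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
  We may assume $\A$ has $n\geq2$ hyperplanes. Let $X_0$ be a flat lying on the largest number of them, say $n-k$, and call the other $k$ hyperplanes \newword{outer}. If $k=0$, then $G(\A,c)$ is a single edge and $|L(\A)|=1$, so assume $k\geq1$.

  The normals to the hyperplanes are $n$ points of a real projective space, and flats correspond to the lines they span. Passing to an affine chart containing all the points and projecting generically to a plane preserves which triples are collinear. Thus $|L(\A)|\geq\beta kn$ by Theorem~\ref{thm:beck}.

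  Let $\gamma\in G(\A,c)$. Every flat other than $X_0$ lies on an outer hyperplane. Hence a subgallery of length $m$ that crosses $k'$ outer hyperplanes contributes at most $k'(m-1)$ such flats to \eqref{e:F}. At depth $d$, we have $m-1<n/2^d$, and the numbers $k'$ sum to at most $k$. The flat $X_0$ is counted at most once per depth. Therefore
  \[ F(\gamma) \leq \sum_{d\geq0}\frac{kn}{2^d} + \lceil\log_2n\rceil \leq 3kn . \]
  By Lemma~\ref{lem:recursion}, the diameter is at most $6kn\leq(6/\beta)\,|L(\A)|$.
\end{proof}

To show that the constant cannot be taken to be $1+o(1)$, we use the following arrangement.

\begin{definition}
  For $n\geq4$, the \newword{cyclic arrangement} $\Cyc_n$ consists of the hyperplanes $f(t)=0$, for $t\in[n]=\{1,\ldots,n\}$, in the space of real polynomials $f$ of degree at most three. Its base chamber $c$ is the one on which $f(t)<0$ for all $t\in[n]$.
  \label{def:cyclic}
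\end{definition}

Any three of these hyperplanes are independent, so $|L(\Cyc_n)|=\binom{n}{2}$. Encode a subset of $[n]$ by a sequence of $n$ signs, with $+$ marking its elements. The subsets $\{t\mid f(t)>0\}$ that come from chambers are exactly those with at most three sign changes. Call an ordering of $[n]$ \newword{admissible} if each of its initial segments is such a subset. Listing hyperplanes in the order they are crossed identifies the vertices of $G(\Cyc_n,c)$ with the admissible orderings. A flip swaps two adjacent entries, and $-\gamma$ is the reverse of $\gamma$. Note that admissibility is preserved by restricting to a subset of $[n]$ and relabeling in order.

For example, the ordering
\[ \sigma_b = (2,1,4,3,\ldots,2b,2b-1) \]
of $[2b]$ is admissible, since its initial segments have the form $[2i]$ or $[2i]\cup\{2i+2\}$. Define a \newword{direct reversal} of $\sigma_b$ to be a sequence of admissible orderings from $\sigma_b$ to its reverse that swaps two adjacent entries at each step and swaps each pair exactly once.

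We take this configuration from Wu \cite{Wu18}, who used it to disprove the strong map conjecture of Las Vergnas for realizable oriented matroids, after a nonrealizable counterexample of Richter-Gebert \cite{RG93}. A direct reversal would give an intermediate oriented matroid of rank three of the kind Wu rules out, so the next lemma is in essence his. We include a short proof by Ramsey's theorem.

\begin{lemma}
  There is an integer $b$ for which $\sigma_b$ has no direct reversal.
  \label{lem:stuck}
\end{lemma}

\begin{proof}
  Suppose we have a direct reversal for a large $b$. Let $T(x,y)$ be the set of entries standing before both $x$ and $y$ at the moment they are swapped. This is an initial segment, so it has at most three sign changes. Call the sets $\{2i-1,2i\}$ \newword{blocks}. Entries $x<y<z$ from three different blocks begin in the order $xyz$, and they are reversed in one of the two ways shown in Fig.~\ref{fig:types}.

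  \begin{figure}[ht]
    \begin{displaymath}
      \begin{array}{c@{\qquad}c@{\qquad}ccc}
        + & xyz\to yxz\to yzx\to zyx & x\notin T(y,z) & y\in T(x,z) & z\notin T(x,y) \\[1ex]
        - & xyz\to xzy\to zxy\to zyx & x\in T(y,z) & y\notin T(x,z) & z\in T(x,y)
      \end{array}
    \end{displaymath}
    \caption{\label{fig:types}The two types of triples.}
  \end{figure}

  Color each set of three blocks by the types of its eight triples, indexed by the parities of $x,y,z$. For $b$ large, Ramsey's theorem gives five blocks on which this coloring is constant. Restricting to them, we may assume that $b=5$ and that the type of a triple depends only on the parities of its entries.

  In fact it does not depend on these either. Suppose that changing the parity of one entry changes the type, for some fixed parities of the other two. Place those two in the last two blocks, the first and last blocks, or the first two blocks, according as the varying entry is $x$, $y$, or $z$. By Fig.~\ref{fig:types}, their set $T$ meets the remaining three blocks in exactly the odd entries or exactly the even entries. This gives at least five sign changes, which is impossible. Thus all triples have the same type. Reading the sequence backwards and reversing each ordering gives another direct reversal with the types exchanged, so we may assume the type is $+$.

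  The set $T(1,5)$ contains $3$ and omits $1,5,7$. If it contained $6$, then its signs would alternate on $1,3,5,6,7$. Thus $6$ stands after $5$ when $\{1,5\}$ is swapped, so $\{5,6\}$ has already been swapped. Likewise, $T(6,9)$ contains $7$ and omits $3,6,9$. If it contained $5$, then its signs would alternate on $3,5,6,7,9$. Thus $5$ stands after $6$ when $\{6,9\}$ is swapped, so $\{5,6\}$ has not yet been swapped. It follows that $\{6,9\}$ is swapped before $\{1,5\}$. However, the triples $(1,5,9)$ and $(1,6,9)$ have type $+$, so $\{1,5\}$ is swapped before $\{1,9\}$, which is swapped before $\{6,9\}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
  Fix $b$ as in Lemma~\ref{lem:stuck}, let $n\geq2b$, and set $m=\lfloor n/2b\rfloor$. Cut $[n]$ into consecutive intervals $I_1,\ldots,I_{2b}$, each of size at least $m$. Let $\gamma$ list these in the order $I_2,I_1,I_4,I_3,\ldots$, with each interval increasing. Every initial segment of $\gamma$ is the union of a possibly empty initial interval of $[n]$ and at most one other interval, so $\gamma$ is admissible.

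  Take any path from $\gamma$ to $-\gamma$ in $G(\Cyc_n,c)$. Each pair is swapped an odd number of times; call it \newword{repeated} if this number is at least three. Choose one entry from each interval, independently and uniformly at random. Restricting the path to these entries and relabeling gives a sequence of admissible orderings from $\sigma_b$ to its reverse, so by Lemma~\ref{lem:stuck} the chosen entries always include a repeated pair. Any given pair is chosen with probability at most $1/m^2$, so there are at least $m^2$ repeated pairs. Therefore
  \[ \diam G(\Cyc_n,c) \geq \binom{n}{2}+2m^2 = \left(1+\frac{1}{b^2}+o(1)\right)\binom{n}{2} , \]
  and any positive $\varepsilon<1/b^2$ will do.
\end{proof}

In type $D$ we can do much better than bisection by sliding one letter at a time, as in \cite{Ass22}. The hyperplanes of $D_n$ are $x_i=\pm x_j$ for $i<j$, and we say that such a hyperplane has \newword{level} $j$. The fundamental chamber is $|x_1|<x_2<\cdots<x_n$. The generator $s_0$ reflects in $x_1=-x_2$, and $s_i$ reflects in $x_i=x_{i+1}$ for $i\geq1$. We call $s_0,s_1$ the \newword{fork letters}, and we regard $D_k$ as the subgroup generated by $s_0,\ldots,s_{k-1}$.

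There are $12\binom{n}{4}$ flats involving four coordinates, $4\binom{n}{3}$ involving three, and $\binom{n}{2}$ of the form $x_i=x_j=0$. Call the last kind \newword{special} and the others \newword{ordinary}. The two hyperplanes containing a special flat have the same level, and the commutation $s_0s_1\leftrightarrow s_1s_0$ is a flip at a special flat. Among the hyperplanes containing an ordinary flat, exactly one has less than the maximal level.

\begin{definition}
  For $k\geq3$, a \newword{$k$-run} is a possibly empty prefix of a word
  \begin{equation}
    s_{k-1}\cdots s_3s_2\ s_as_b\ s_2s_3\cdots s_{k-1}, \qquad \{a,b\}=\{0,1\} .
    \label{e:run}
  \end{equation}
  \label{def:run}
\end{definition}

The word \eqref{e:run} crosses exactly the $2k-2$ hyperplanes of level $k$. Since $D_{k-1}$ permutes these hyperplanes, the same holds when \eqref{e:run} follows any word in $D_{k-1}$.

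\begin{lemma}
  Let $R$ be a $k$-run and $s$ a generator of $D_k$ such that $Rs$ is reduced and is not a $k$-run. Then $Rs$ can be turned into $s'R'$, with $s'$ a generator of $D_{k-1}$ and $R'$ a $k$-run, by braid moves that each carry the hyperplane crossed by $s$ to an earlier position, preceded by at most one commutation of fork letters. That commutation occurs only when $s'$ is a fork letter.
  \label{lem:slide}
\end{lemma}

\begin{proof}
  Underline the letter that crosses the hyperplane in question. We commute it to the left whenever possible, and otherwise use one of the moves
  \[
    \begin{array}{ll@{\qquad}ll}
      \mathrm{(a)} & s_is_{i-1}\underline{s_i}\to\underline{s_{i-1}}s_is_{i-1} \quad (i\geq3), &
      \mathrm{(c)} & s_2s_a\underline{s_2}\to\underline{s_a}s_2s_a, \\[1ex]
      \mathrm{(b)} & s_is_{i+1}\underline{s_i}\to\underline{s_{i+1}}s_is_{i+1} \quad (i\geq2), &
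      \mathrm{(d)} & s_bs_2\underline{s_b}\to\underline{s_2}s_bs_2 .
    \end{array}
  \]
  None of these changes the word formed by the other letters. Write $s=s_i$. If $R$ is empty, then $i<k-1$ and there is nothing to do.

  \textsc{Case ($R=s_{k-1}\cdots s_j$ with $j\geq2$)}: If $i>j$, then the letter reaches the front after one move (a). Otherwise the hypotheses force $s$ to commute with all of $R$.

  \textsc{Case ($R$ ends in a fork letter)}: If $i\geq3$, then we use one move (a). The only other possibility is that $R=s_{k-1}\cdots s_2s_a$ and $i=2$, and we use one move (c).

  \textsc{Case ($R$ ends in $s_as_bs_2\cdots s_j$ with $j\geq2$)}: If $i>j+1$, then we use (a). If $2\leq i<j$, then we use (b) and later (a). If $i=b$, then we use (d) and then (c), and a fork letter arrives at the front. If $i=a$, then we first commute $s_as_b$ and proceed in the same way with the roles of $a$ and $b$ exchanged.
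\end{proof}

The extra commutations are rare, because fork letters are.

\begin{lemma}
  For $k\geq2$, a reduced word in $D_k$ has at most $2k-2$ fork letters.
  \label{lem:fork}
\end{lemma}

\begin{proof}
  On each chamber the numbers $|x_1|,\ldots,|x_k|$ are distinct and in a fixed order, and the index of the smallest changes exactly at the fork letters. Record its successive values. Along a minimal gallery, the comparison of $|x_i|$ with $|x_j|$ changes at most twice, so the record has no subsequence $i,j,i,j$ with $i\neq j$. A sequence on $k$ symbols with no such subsequence and no equal adjacent terms has length at most $2k-1$ \cite{DS65}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
  Let $\gamma_0$ be the reduced word for $w_0$ formed by $s_0s_1$ followed by the words \eqref{e:run} for $k=3,\ldots,n$, each with $a=0$. We turn any reduced word $\gamma$ for $w_0$ into $\gamma_0$ in stages $k=n,\ldots,2$.

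  Stage $k$ acts on a prefix of the current word that is a reduced word for the longest element of $D_k$. For $k\geq3$, read this prefix from left to right, using Lemma~\ref{lem:slide} to keep the part already read in the form $uR$, with $u$ a word in $D_{k-1}$ and $R$ a $k$-run. At the end, $R$ crosses every hyperplane of level $k$ and $u$ crosses every hyperplane of lower level. Thus $R$ is a full word \eqref{e:run}, in which we arrange that $a=0$ with at most one more commutation, and $u$ is the prefix for the next stage. By Lemmas~\ref{lem:slide} and \ref{lem:fork}, the stage uses at most $2(k-2)+1$ commutations of fork letters. Stage $2$ consists of at most one such commutation. In total there are at most $\sum_{k=2}^{n}(2k-3)=(n-1)^2$ of them.

  Every other move in stage $k$ carries one hyperplane $H$ of lower level leftward past hyperplanes of level $k$. It is therefore a flip at an ordinary flat, and that flat determines both $k$ and $H$. Since $H$ passes each hyperplane of level $k$ at most once, no ordinary flat is flipped twice. Writing $d$ for distance in $G(w_0)$, and $e(\gamma)$ for the number of ordinary flats at which $\gamma$ and $\gamma_0$ have different orientations, we obtain
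  \begin{equation}
    d(\gamma,\gamma_0)\leq e(\gamma)+(n-1)^2 .
    \label{e:hub}
  \end{equation}

  We finish by comparing the routes through $\gamma_0$ and $-\gamma_0$, following \cite{RR13}. Let $M=|L(w_0)|-\binom{n}{2}$ be the number of ordinary flats. Since $e(\gamma)+e(-\gamma)=M$ and $d(\gamma,-\gamma_0)=d(-\gamma,\gamma_0)$, \eqref{e:hub} gives $d(\gamma,\gamma_0)+d(\gamma,-\gamma_0)\leq M+2(n-1)^2$. Adding the same inequality for a second reduced word $\gamma'$, we see that one of the two routes from $\gamma$ to $\gamma'$ has length at most
  \[ M+2(n-1)^2 = |L(w_0)|+\frac{(n-1)(3n-4)}{2} \leq |L(w_0)|+\frac{3}{2}n^2 . \]
  The lower bound is \eqref{e:lower}.
\end{proof}

Thus the number of flats always gives the order of magnitude of the diameter, though not always its leading term. Our arguments do not decide whether the error term in type $D$ is needed, nor whether $\diam G(w)\leq|L(w)|$ for every $w$ in types $A$ and $B$, as conjectured in \cite{RR13}.

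\end{document}
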